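\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[A short proof for sparse associative memories]{A Short Proof of the Storage Capacity of Sparse Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gripon, Heusel, L\"owe and Vermet determined the exact storage capacity of the Willshaw model for messages with about $\log N$ active neurons out of $N$. We give a short proof of their theorem, based on the splitting property of the Poisson distribution. The same argument covers messages of fixed weight, Amari's model and the model of Gripon and Berrou.
\end{abstract}

\maketitle

\section{Introduction}

Associative memories for sparse messages go back to Willshaw, Buneman and Longuet-Higgins \cite{Willshaw}. They were developed by Palm \cite{Palm} and Amari \cite{Amari}, and Gripon and Berrou \cite{GB} later introduced a version with a block structure, the GB model. Their attraction lies in their capacity. A Hopfield network \cite{Hopfield} of $N$ neurons keeps a given message stable only up to about $N/(2\log N)$ stored messages (see \cite{MPRV}, \cite{Bovier}). With about $\log N$ active neurons per message, the sparse models reach the order $N^2/(\log N)^2$.

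Gripon, Heusel, L\"owe and Vermet \cite{GHLV} established this order for all three models. Their central result, \cite[Theorem 4.3]{GHLV}, is a sharp threshold. Store $\alpha N^2/(\log N)^2$ messages in the Willshaw model and erase a fraction $\rho$ of the active neurons of one of them. With probability tending to one, a step of the winner-takes-all dynamics restores the message if $\alpha$ is below
$$
\alpha_W(\rho):=-\log\bigl(1-e^{-1/(1-\rho)}\bigr),
$$
and fails to do so if $\alpha$ is above this value.

The constant is easy to guess. Two neurons are linked with probability about $\theta=1-e^{-\alpha}$. If the links were independent, about $N\theta^{(1-\rho)\log N}$ wrong neurons would be linked to the entire input, and this number equals $1$ at $\alpha=\alpha_W(\rho)$. Such computations are classical (see \cite{Willshaw}, \cite{Palm}, and \cite{Knoblauch} for a study of their accuracy). The difficulty is that the links are dependent. In \cite{GHLV}, retrieval is proved by writing an error probability as an alternating binomial sum and expanding its terms. Failure is proved by conditioning, positive association and a concentration inequality. Amari's model requires a third computation, with exponential moments, a method that is also used for related models in \cite{HL} and \cite{LV}.

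The aim of this note is to replace these arguments by one observation. Let the number of messages be Poisson, fix a window $W$ of $o(N/\log N)$ neurons, and for each pair in $W$ count the messages that meet $W$ in exactly that pair. These counts are \emph{exactly} independent, and their means tend to $\alpha$. A window with one wrong neuron proves retrieval, and a window with $N/(\log N)^2$ wrong neurons proves failure. Independence of the coordinates within a message is never used. Hence we also obtain the theorem for messages of fixed weight and the converse for the GB model, both of which were left open in \cite{GHLV} for lack of such independence.

Poissonization is a standard device. The links form a random intersection graph, and Fill, Scheinerman and Singer-Cohen \cite{FSS} and Rybarczyk \cite{R1}, \cite{R2} used it to compare such graphs with graphs having independent edges. Our Lemma \ref{window} is an elementary form of their idea; for i.i.d.\ coordinates it is close to the sparse case of the coupling lemma in \cite{R2}. What we add is the reduction of both halves of the capacity theorem to this lemma. According to \cite{HL}, sharpness of the bounds of \cite{GHLV} is shown in Heusel's thesis \cite{Heusel}. We have not seen the thesis, and claim no priority for the statements that go beyond \cite{GHLV}.

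The note is organized as follows. Section 2 recalls the models. The results on retrieval are stated in Section 3 and proved in Section 4. Section 5 derives from the same lemma the threshold of \cite{GHLV} for the recognition of wrong messages.

\section{The models}

We identify a configuration in $\{0,1\}^N$ with its set of active neurons. The stored messages $\xi^1,\dots,\xi^M$ are independent copies of a random set $\xi$ of mean size $c\sim\log N$, and we write $p=c/N$. Let
$$
J_{ij}=\#\{\mu:\ i\in\xi^\mu,\ j\in\xi^\mu\}.
$$
Neurons $i$ and $j$ are \emph{linked} if $J_{ij}\ge1$; here $i=j$ is allowed. A dynamics $T$ maps an input set $K$ to an output set $T(K)$.

\subsection{Amari's model}
Here $c=\log N$, and the neurons belong to $\xi$ independently with probability $p$. The local field at neuron $i$ is
$$
S_i(K)=\sum_{j\in K\setminus\{i\}}J_{ij}.
$$
The \emph{threshold dynamics} outputs the neurons whose field is at least $h=\gamma\log N$, where $\gamma>0$ is fixed.

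\subsection{The Willshaw model}
The messages either have i.i.d.\ coordinates as above, or they have \emph{fixed weight}, that is, $\xi$ is a uniformly chosen set of exactly $c$ neurons. The local field is
$$
\bar S_i(K)=\sum_{j\in K}\min(J_{ij},1),
$$
the number of input neurons linked to $i$. Besides the threshold dynamics we consider the \emph{winner-takes-all (WTA) dynamics}, which outputs the neurons of maximal field. In \cite{GHLV} this is called WTA with threshold $h_{(1)}$.

\subsection{The GB model}
The $N=cl$ neurons form $c$ blocks of size $l$. (The choice in \cite{GHLV} is $c=\log l$.) A message consists of one uniformly chosen neuron from each block, the choices being independent. The score of a neuron is the number of blocks that contain an input neuron linked to it. The WTA dynamics outputs the neurons of maximal score within each block.

\medskip
Call a pair of distinct neurons \emph{admissible} unless it lies within one block of the GB model. Apart from the size of a message, all we use about the law of $\xi$ is that
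\begin{equation}\label{law}
\P(F\subset\xi)\le p^{|F|}
\qquad\text{and}\qquad
\P(e\subset\xi)\ge(1-1/c)\,p^2
\end{equation}
for every set $F$ and every admissible pair $e$. Indeed, $\P(F\subset\xi)$ equals $p^{|F|}$ for i.i.d.\ coordinates, and $\prod_{0\le t<|F|}\frac{c-t}{N-t}$ for fixed weight. In the GB model it equals $p^{|F|}$ if the neurons of $F$ lie in distinct blocks, and $0$ otherwise.

\section{Stability and error correction}

Fix $\alpha>0$, $0\le\rho<1$ and an index $\mu$, and let
$$
M\sim\alpha N^2/(\log N)^2,\qquad\text{that is,}\qquad Mp^2\to\alpha .
$$
The input $K$ is obtained from $\xi^\mu$ by erasing $\lfloor\rho\log N\rfloor$ of its neurons at random (all of them, if there are fewer). We say that \emph{retrieval succeeds} if $\P(T(K)=\xi^\mu)\to1$ as $N\to\infty$, and that it \emph{fails} if this probability tends to $0$. For $\rho=0$ this is the question of whether $\xi^\mu$ is stable.

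The main theorem is the following. For i.i.d.\ coordinates it is \cite[Theorem 4.3]{GHLV}.

\begin{theorem}\label{main}
Consider the Willshaw model with WTA dynamics, for messages with i.i.d.\ coordinates or of fixed weight. Retrieval succeeds if $\alpha<\alpha_W(\rho)$ and fails if $\alpha>\alpha_W(\rho)$.
\end{theorem}

The GB model, in which $M\sim\alpha l^2$, has the same threshold as soon as something is erased.

\begin{theorem}\label{gb}
Consider the GB model with WTA dynamics. For $\rho>0$, retrieval succeeds if $\alpha<\alpha_W(\rho)$ and fails if $\alpha>\alpha_W(\rho)$. For $\rho=0$ we always have $T(\xi^\mu)=\xi^\mu$.
\end{theorem}

For the threshold dynamics, let $\alpha_A(\rho)$ be the unique solution in $(0,1)$ of
$$
\alpha-1-\log\alpha=\frac1{1-\rho}.
$$

\begin{theorem}\label{threshold}
Consider the threshold dynamics in Amari's model or in the Willshaw model, and put $\alpha_*=\alpha_A(\rho)$ or $\alpha_*=\alpha_W(\rho)$, respectively. If $\alpha<\alpha_*$, retrieval succeeds for all $\gamma<1-\rho$ close enough to $1-\rho$. If $\alpha\ge\alpha_*$, it fails for every $\gamma<1-\rho$.
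\end{theorem}

\begin{rem}
The proofs show that success persists when $M$ is decreased, and failure when $M$ is increased. Thus Theorem \ref{gb} contains \cite[Theorem 4.5]{GHLV}, which is stated for the smaller number $M=\alpha l^2/c^2$. Moreover, since $\alpha_A=e^{\alpha_A-1}e^{-1/(1-\rho)}$,
\begin{equation}\label{constants}
e^{-1-1/(1-\rho)}<\alpha_A(\rho)<e^{-1/(1-\rho)}<\alpha_W(\rho).
\end{equation}
So Theorem \ref{threshold} yields stability for $\alpha<e^{-2}$ and instability for $M>\alpha_W(0)N^2/(\log N)^2$, as in \cite[Theorem 4.1 and Corollary 4.2]{GHLV}.

For $\rho>0$, the sufficient condition printed in these two statements is $\alpha<(1-\rho)e^{-1-1/(1+\rho)}$. It cannot be correct for all $\rho$: at $\rho=3/4$ this bound exceeds $0.05$, while $\alpha_A<\alpha_W<0.02$. Presumably $1+\rho$ is a misprint for $1-\rho$, and the corrected statement follows from \eqref{constants}. As the condition in Theorem \ref{threshold} is necessary and sufficient, it also covers the printed statement in every case where that is true.
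\end{rem}

\section{Proofs}

Consider $n\ge N$ independent copies of $\xi$. We write $\P_+$ and $\P_-$ for the models in which the number of copies is instead an independent Poisson variable of mean $m_\pm=n\pm n^{2/3}$. An event is \emph{increasing} if it is preserved when messages are added.

\begin{lemma}\label{window}
{\rm(a)} Every increasing event $E$ satisfies
$$
\P_-(E)-o(1)\le\P(E)\le\P_+(E)+o(1).
$$
{\rm(b)} Fix a set $W$ of neurons. For each admissible pair $e\subset W$, let $Z_e$ be the number of messages whose intersection with $W$ is exactly $e$. Under $\P_\pm$ the $Z_e$ are independent Poisson variables with means
$$
np^2\bigl(1+O(1/c+|W|p)\bigr).
$$
The error terms are uniform in $E$, $W$ and $e$.
\end{lemma}

\begin{proof}
(a) Read the messages of all three models from one infinite sequence. By Chebyshev's inequality, $n$ lies between the two Poisson numbers with probability $1-O(n^{-1/3})$.

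(b) If a Poisson number of objects, of mean $m$, are independently given types $t$ with probabilities $\pi_t$, the type counts have joint generating function $\prod_t e^{m\pi_t(s_t-1)}$. So they are independent Poisson variables with means $m\pi_t$. Let the type of a message be its intersection with $W$. By \eqref{law},
\begin{align*}
p^2\ge\P(\xi\cap W=e)&\ge\P(e\subset\xi)-\sum_{v\in W\setminus e}\P(e\cup\{v\}\subset\xi)\\
&\ge p^2(1-1/c-|W|p).
\end{align*}
Finally, $m_\pm=n(1+O(1/c))$.
\end{proof}

In the next three proofs we take $\mu=1$ and put
$$
r=1-\rho,\qquad \theta=1-e^{-\alpha},\qquad k=|K|.
$$
We condition on $\xi^1$ and $K$, and may assume that $k=(r+o(1))\log N$. (For i.i.d.\ coordinates, Chebyshev's inequality lets us restrict to $\bigl||\xi^1|-c\bigr|\le c^{2/3}$.) Neurons outside $\xi^1$ are called \emph{wrong}. Their links come from the other $n=M-1$ messages, to which we apply Lemma \ref{window}. Whenever $|W|p\to0$, the variables $Z_{ij}=Z_{\{i,j\}}$ have means $\alpha+o(1)$. So they are positive independently, each with probability $\theta+o(1)$. Clearly $Z_{ij}\le J_{ij}$.

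\begin{proof}[Proof of Theorem \ref{main}]
All fields are at most $k$, and those of the neurons in $\xi^1$ equal $k$. Hence $T(K)\ne\xi^1$ is the increasing event
$$
E=\{\text{some wrong neuron is linked to all of }K\}.
$$

\emph{Retrieval.} Let $\alpha<\alpha_W(\rho)$, which means $1+r\log\theta<0$. Fix a wrong neuron $i$ and take $W=K\cup\{i\}$. A message contributes to $\sum_{j\in K}(J_{ij}-Z_{ij})$ only if it contains $i$ and $s\ge2$ neurons of $K$, and then it contributes $s$. For the sum to exceed $2$, there must be one such message with $s\ge3$, or two with $s\ge2$. By \eqref{law}, the numbers of messages of these two kinds are Poisson with means at most $m_+k^3p^4$ and $m_+k^2p^3$. A Poisson variable of mean $\nu$ is at least $2$ with probability at most $\nu^2$, so
\begin{equation}\label{excess}
\P_+\Bigl(\sum_{j\in K}(J_{ij}-Z_{ij})>2\Bigr)\le m_+k^3p^4+(m_+k^2p^3)^2=o(1/N),
\end{equation}
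both terms being $O(k^4p^2)$. Outside this event, $i$ can be linked to all of $K$ only if at least $k-2$ of the $Z_{ij}$ are positive. Summing over $i$ gives
$$
\P_+(E)\le N\binom k2(\theta+o(1))^{k-2}+o(1)=N^{1+r\log\theta+o(1)}+o(1)\to0 .
$$

\emph{Failure.} Let $\alpha>\alpha_W(\rho)$, which means $1+r\log\theta>0$. Fix a set $I$ of $\lfloor N/(\log N)^2\rfloor$ wrong neurons and take $W=K\cup I$, so that $|W|p\to0$. The event $E$ occurs if some row of the array $(Z_{ij})_{i\in I,\,j\in K}$ has only positive entries. The entries are independent, so
$$
1-\P_-(E)\le\bigl(1-(\theta+o(1))^k\bigr)^{|I|}\le\exp\bigl(-N^{1+r\log\theta+o(1)}\bigr)\to0 .
$$
In both cases Lemma \ref{window}(a) completes the proof.
\end{proof}

For the GB model we only have to identify the neurons that can cause an error.

\begin{proof}[Proof of Theorem \ref{gb}]
Since $K$ has at most one neuron in each block, the score of $i$ is $\bar S_i(K)$. In every block the neuron of $\xi^1$ attains the largest possible score $k$. So $T(K)\neq\xi^1$ is again the event $E$. Distinct neurons of one block are never linked, so only wrong neurons in blocks disjoint from $K$ can cause $E$. If $\rho=0$, there are none. If $\rho>0$ and $N$ is large, there are at least $l-1\ge N/(\log N)^2$ of them, and each forms an admissible pair with every neuron of $K$. The preceding proof applies word for word to these neurons.
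\end{proof}

For the threshold dynamics we use the same two windows.

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $\gamma<r$. For large $N$ the neurons of $\xi^1$ have field at least $k-1\ge h$. Thus $T(K)\ne\xi^1$ if and only if some wrong neuron has field at least $h$. This event is increasing, and it grows when $\gamma$ decreases. It therefore suffices to consider $\alpha\le\alpha_*$ and $\gamma$ close to $r$.

Put $Y_i=\sum_{j\in K}Z_{ij}$ in Amari's model and $Y_i=\sum_{j\in K}\min(Z_{ij},1)$ in the Willshaw model. For $W=K\cup\{i\}$, the field of the wrong neuron $i$ is at most $Y_i+2$ outside the event in \eqref{excess}. For $W=K\cup I$, the fields of the neurons $i\in I$ are bounded below by the independent variables $Y_i$. As in the proof of Theorem \ref{main}, it is enough to find $\varepsilon>0$ such that, for the respective window and uniformly in $i$,
\begin{align}
\P_+(Y_i\ge h-2)&\le N^{-1-\varepsilon}\qquad\text{if }\alpha<\alpha_*,\label{up}\\
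\P_-(Y_i\ge h)&\ge N^{-1+\varepsilon}\qquad\text{if }\alpha=\alpha_*.\label{down}
\end{align}
Let $u$ be $\lceil h\rceil-2$ or $\lceil h\rceil$, so that $u\sim\gamma\log N$.

In the Willshaw model, $\P_\pm(Y_i\ge u)$ lies between $(\theta+o(1))^u$ and $\binom ku(\theta+o(1))^u$. We have $\binom ku\le e^{kH(u/k)}$ with $H(x)=-x\log x-(1-x)\log(1-x)$, and hence
$$
N^{\gamma\log\theta+o(1)}\le\P_\pm(Y_i\ge u)\le N^{\gamma\log\theta+rH(\gamma/r)+o(1)}.
$$
As $\gamma\uparrow r$, the quantity $\gamma\log\theta+rH(\gamma/r)$ tends to $r\log\theta$, which is less than $-1$ for $\alpha<\alpha_*$. This gives \eqref{up}. For $\alpha=\alpha_*$ we have $\gamma\log\theta>r\log\theta=-1$, which gives \eqref{down}.

In Amari's model, $Y_i$ is Poisson with mean $\nu\sim\alpha r\log N$. Since $\alpha<1$, we may assume $\gamma>\alpha r$. The terms of the tail then decrease geometrically, so the tail is within a constant factor of its first term $e^{-\nu}\nu^u/u!$. By Stirling's formula,
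$$
\P_\pm(Y_i\ge u)=N^{-g(\gamma)+o(1)},\qquad g(\gamma)=\gamma\log\frac{\gamma}{\alpha r}-\gamma+\alpha r .
$$
The function $g$ is continuous and strictly increasing on $[\alpha r,r]$, and $g(r)=r(\alpha-1-\log\alpha)$. For $\alpha<\alpha_*$ we have $g(r)>1$, which gives \eqref{up} for $\gamma$ close to $r$. For $\alpha=\alpha_*$ we have $g(\gamma)<g(r)=1$, which gives \eqref{down}.
\end{proof}

\section{Wrong messages}

The Willshaw and GB models \emph{recognize} a set of neurons as a stored message if all its pairs are linked. The load at which this starts to happen for messages that were never stored was found in \cite[Theorems 3.1 and 3.4]{GHLV}, using a covariance inequality for associated random variables. Here it suffices to take the message itself as the window.

\begin{theorem}
In the Willshaw model or the GB model, let $M=\lfloor\alpha p^{-2}\log c\rfloor$ with $\alpha>0$. Let $W$ be a set of $w\sim c$ neurons, independent of the stored messages, all of whose pairs are admissible. The probability that $W$ is recognized tends to $0$ if $\alpha<2$, to $e^{-1/2}$ if $\alpha=2$, and to $1$ if $\alpha>2$.
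\end{theorem}

\begin{proof}
Condition on $W$ and apply Lemma \ref{window} with $n=M$. The $Z_e$ have means $\alpha\log c+o(1)$. The expected number of messages with three or more neurons in $W$ is at most $m_\pm w^3p^3\to0$. If there is no such message, $W$ is recognized exactly when all $Z_e$ are positive. Therefore
\begin{align*}
\P_\pm(W\text{ is recognized})&=\bigl(1-(1+o(1))c^{-\alpha}\bigr)^{\binom w2}+o(1)\\
&=\exp\bigl(-(\tfrac12+o(1))\,c^{2-\alpha}\bigr)+o(1).
\end{align*}
Recognition is an increasing event, so Lemma \ref{window}(a) gives the same limit under $\P$.
\end{proof}

\end{document}
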